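# Maximal Pair Breaking by Spin-Orbit Scattering in a Copper-Oxide Layer with Arbitrary Tilt Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlated tilts of CuO$_6$ octahedra break $d_{x^2-y^2}$ pairs through spin-orbit coupling. The greatest possible strength of this effect is determined for hopping $t$, spin-orbit constant $\nu$, root-mean-square tilt $\theta_0$ and chemical potential $-2tm$. There are three results. (1) In the Born approximation the pair-breaking rate is found in closed form, and time-reversal symmetry bounds it uniformly over all structure factors. (2) Near half filling, the highest transition temperature that any structure factor can reduce to zero is asymptotically $8\gamma t\nu^2\theta_0^2/[m\ln(1/m)]$, with $\gamma\simeq1.781$. Scale-free disorder of rigid octahedra approaches this value, while the Gaussian structure factors considered previously fall short by a power of $m$. (3) Without the Born approximation and without a disorder average, no arrangement of weak octahedral tilts lowers the mean-field $T_c$ by more than an amount quadratic in the tilt, up to a squared logarithm.

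---

Disorder that is harmless to a conventional superconductor can destroy one with a $d_{x^2-y^2}$ gap. The damage depends on the spatial correlations of the disorder as well as on its size. These correlations are rarely known, so it is useful to ask how much damage disorder of a given size can do.

The La-based cuprates give the question a concrete form. Their superconductivity is sensitive to the tilt pattern of the CuO$_6$ octahedra [1], and Raman scattering shows strong tilt disorder at low temperature [2]. The anomaly near doping $1/8$ is now associated with stripe order [3], but pair breaking by the tilts remains as a separate effect.

Bonesteel [4] showed that, to leading order, tilts scatter electrons through spin-orbit coupling. He used Abrikosov-Gor'kov (AG) theory [5], a factorized gap function, and a Gaussian structure factor centered at $\mathbf Q=(\pi,\pi)$. He found numerically that a transition temperature of about 30 K could be reduced to zero. The Born equations can also be solved for general anisotropy, as was done by Allen and by Golubov and Mazin [6]. Other work has treated anisotropic and spin-orbit impurities [7], commutator criteria for protection against disorder [8], and, recently, defects that are unusually weak pair breakers [9]. Corrections to AG theory have been computed for particular models [10]. To my knowledge, the pair breaking has not been maximized over structure factors, nor bounded at the golden-rule scale for individual tilt patterns. Both problems are addressed here.

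The model is that of Refs. [4,11],

$$
H=-t\sum_{\mathbf r}\sum_{j=x,y}\Big[c^\dagger_{\mathbf r}\big(1-\rho\,\theta_j^2(\mathbf r)+i\nu\,\theta_j(\mathbf r)\,\hat\eta_j\cdot\vec\sigma\big)c_{\mathbf r+\hat j}+{\rm h.c.}\Big]-\mu\hat N. \tag{1}
$$

Here $\theta_j(\mathbf r)$ is the out-of-plane angle of a Cu-O bond, $\hat\eta_x=\hat y$, and $\hat\eta_y=-\hat x$. The chemical potential is fixed at $\mu=-2tm$ with $0<m<2$, so that $\epsilon_{\mathbf k}=-2t(\cos k_x+\cos k_y-m)$. The pairing interaction is $-\lambda d_{\mathbf k}d_{\mathbf k'}$, with $d_{\mathbf k}=\cos k_x-\cos k_y$, and is treated in mean-field theory. The clean transition temperature is $T_{c0}$, and $\int_{\mathbf k}$ means $\int d^2k/(2\pi)^2$.

Write $\mathbf k=\mathbf p-\mathbf q/2$ and $\mathbf k'=\mathbf p+\mathbf q/2$, with $s_j=\sin p_j$ and $c_j=\cos p_j$. If Fourier components are referred to bond centers, the spin-orbit matrix element is

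$$
V^{\rm so}_{\mathbf k'\mathbf k}=2t\nu\,[\theta_x(\mathbf q)s_x\sigma^y-\theta_y(\mathbf q)s_y\sigma^x]. \tag{2}
$$

One feature of (2) underlies everything below. On a convex Fermi surface, the phase space for scattering with a given $\mathbf q\neq0$ diverges only at backscattering, $\mathbf k'=-\mathbf k$. A frozen spin field can exploit this divergence, and its Born pair-breaking rate is unbounded at fixed variance. The amplitude (2) vanishes there, because a time-reversal-invariant perturbation cannot connect Kramers partners.

To make the cancellation quantitative, use reflection symmetry to take $0\le q_j\le\pi$. Put $a_j=\cos(q_j/2)$, $b_j=\sin(q_j/2)$, $b=\max(b_x,b_y)$, and

$$
\begin{aligned}
M&=a_xc_x+a_yc_y, & g&=b_xs_x+b_ys_y, & h&=b_xs_x-b_ys_y,\\
J&=a_xb_ys_xc_y-a_yb_xs_yc_x, & Y&=a_yb_x^2c_x+a_xb_y^2c_y, & \beta&=b_x^2-b_y^2 .
\end{aligned}
$$

With $\epsilon=\epsilon_{\mathbf k}$ and $\epsilon'=\epsilon_{\mathbf k'}$,

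$$
\epsilon+\epsilon'=-4t(M-m),\quad \epsilon'-\epsilon=4tg,\quad d_{\mathbf k}-d_{\mathbf k'}=2h,\quad \left|\frac{\partial(\epsilon,\epsilon')}{\partial(p_x,p_y)}\right|=8t^2|J|. \tag{3}
$$

Expanding both sides verifies the identities

$$
\begin{gathered}
s_xY=b_yJ+a_yb_xc_x\,g,\qquad s_yY=-b_xJ+a_xb_yc_y\,g,\\
Y^2=b_x^2b_y^2M^2+\beta(\beta-gh).
\end{gathered}\tag{4}
$$

When both momenta are on the Fermi surface, $M=m$ and $g=0$, so

$$
|Y|=R\equiv(m^2b_x^2b_y^2+\beta^2)^{1/2}. \tag{5}
$$

Consider first spin-orbit scattering in the Born approximation, with the weak-disorder limit taken before any other. Let $C_j(\mathbf q)$ be the structure factor of $\theta_j$, normalized by $\sum_j\int_{\mathbf q}C_j=2\theta_0^2$. The ensemble is taken to be inversion symmetric. The cross spectrum of $\theta_x$ and $\theta_y$ is then real and drops out, since $\sigma^x$ and $\sigma^y$ anticommute. Define the collision operator

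$$
(Lf)_{\mathbf k}=\pi\int_{\mathbf k'}\delta(\epsilon')\,W_{\mathbf k\mathbf k'}(f_{\mathbf k}-f_{\mathbf k'}),\qquad W_{\mathbf k\mathbf k'}=4t^2\nu^2\sum_jC_j(\mathbf q)s_j^2. \tag{6}
$$

It is symmetric in the inner product $\langle f,f'\rangle=\int_{\mathbf k}\delta(\epsilon)f_{\mathbf k}f'_{\mathbf k}$. Because $(f_{\mathbf k}-f_{\mathbf k'})^2\le2f_{\mathbf k}^2+2f_{\mathbf k'}^2$, it obeys $0\le L\le2r$, where $r_{\mathbf k}=\pi\int_{\mathbf k'}\delta(\epsilon')W_{\mathbf k\mathbf k'}$. The squared norm of the form factor is

$$
N_d=\langle d,d\rangle=\frac{2}{\pi^2t}\Big[\Big(1+\frac{m^2}{4}\Big)K-2E\Big],
$$

where the complete elliptic integrals have modulus $(1-m^2/4)^{1/2}$. For small $m$, $N_d\simeq2\zeta/(\pi^2t)$ with $\zeta=\ln(1/m)$.

The linearized Gor'kov equations are $(|\omega_n|+L)f_n=\Delta d$ and $\Delta=\lambda\pi T\sum_n\langle d,f_n\rangle$. As in Ref. [6], they are solved by diagonalizing $L$. If $P$ is the normalized spectral measure of $L$ in the state $d$, then

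$$
\ln\frac{T_c}{T_{c0}}+\int dP(x)\Big[\psi\Big(\frac12+\frac{x}{2\pi T_c}\Big)-\psi\Big(\frac12\Big)\Big]=0. \tag{7}
$$

The left side increases with $T_c$, since $z\psi'(\frac12+z)<1$. Its limit as $T_c\to0$ shows that superconductivity is destroyed precisely when $T_{c0}\le T_{\rm pb}$, where

$$
T_{\rm pb}=\frac{2\gamma}{\pi}\exp\int\ln x\,dP(x)\le\frac{2\gamma}{\pi}\Gamma,\qquad \Gamma=\frac{\langle d,Ld\rangle}{N_d}, \tag{8}
$$

and $\ln\gamma$ is Euler's constant. The mean $\Gamma$ is the rate $1/\tau^{\rm so}_{\rm pb}$ of Ref. [4]. By concavity of $\psi$, the AG formula with this rate is a lower bound on $T_c$. The factorization used there is exact only if $d$ is an eigenfunction of $L$.

The rate $\Gamma$ can be evaluated for any structure factor. For generic $\mathbf q$, the linear equations $M=m$ and $Y=\pm R$ give

$$
c_x=\frac{\pm Ra_y-ma_xb_y^2}{\beta},\qquad c_y=\frac{ma_yb_x^2\mp Ra_x}{\beta}. \tag{9}
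$$

By (4), these values satisfy $b_x^2s_x^2=b_y^2s_y^2$. Each sign for which $|c_x|,|c_y|<1$ therefore yields two roots $\pm\mathbf p$ with $g=0$, and there are at most four roots. At a root, $|J|=R|s_x|/b_y$ and $(d_{\mathbf k}-d_{\mathbf k'})^2=16b_x^2s_x^2$. Inserting these into

$$
\Gamma=\frac{\pi}{2N_d}\int_{\mathbf q}\int_{\mathbf p}\delta(\epsilon)\delta(\epsilon')\,W\,(d_{\mathbf k}-d_{\mathbf k'})^2
$$

gives

$$
\Gamma=\frac{4\nu^2}{\pi mN_d}\sum_j\int_{\mathbf q}C_j(\mathbf q)F_j(\mathbf q),\qquad F_j=\frac{mb_xb_y}{R}\;\frac14\sum_{\rm roots}|b_xs_x|\,s_j^2. \tag{10}
$$

Both factors in $F_j$ are at most one. Hence, for every structure factor,

$$
\Gamma\le\Gamma_*\equiv\frac{8\nu^2\theta_0^2}{\pi mN_d}. \tag{11}
$$

Let $T_{\max}$ be the supremum of $T_{\rm pb}$ over bounded structure factors with given $\theta_0$. Equations (8) and (11) bound it from above. Two ensembles will now be constructed to show that

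$$
\frac{4\gamma\,t\nu^2\theta_0^2}{m\ln(1+2/m)}\le T_{\max}\le\frac{16\gamma\,\nu^2\theta_0^2}{\pi^2mN_d} \tag{12}
$$

at every filling, and that the upper bound is asymptotically exact:

$$
T_{\max}=[1+o(1)]\,\frac{8\gamma\,t\nu^2\theta_0^2}{m\ln(1/m)},\qquad m\to0. \tag{13}
$$

The spectra of both ensembles lie on lines in $\mathbf q$ space, and will be broadened afterwards.

The first ensemble lies on the zone diagonals. In the coordinates $u=(k_x+k_y)/2$ and $v=(k_x-k_y)/2$, the Fermi surface is $\cos u\cos v=m/2$, and $d=-2\sin u\sin v$. Give each $\theta_j$ the spectral weight $S(u)\,du$ at each of the wave vectors $(2u,2u)$ and $(2u,-2u)$. Here $S$ is even and is supported on $|u|<u_0$, where $\cos^2u_0=m/2$.

On the Fermi surface exactly one of $|u|$ and $|v|$ is below $u_0$, apart from isolated points. If it is $|u|$, the only available process is the reflection $u\to-u$. For this process $s_x^2=s_y^2=\sin^2v$, and (6) gives

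$$
r_{\mathbf k}=\frac{8\pi t^2\nu^2S(u)\sin^2v}{8t|\sin u|\cos v}=\frac{2\pi t\nu^2S(u)\sin^2v}{m|\tan u|}.
$$

The other case follows by symmetry. Choose

$$
S(u)=\frac{\Gamma_1m}{4\pi t\nu^2}\,\frac{|\tan u|}{1-m^2/(4\cos^2u)}.
$$

Then $r_{\mathbf k}=\Gamma_1/2$ everywhere. Functions of $d_{x^2-y^2}$ symmetry are odd under both reflections, so $L$ acts on all of them as multiplication by $\Gamma_1$. The normalization is $\theta_0^2=4\int_0^{u_0}S\,du$. The substitution $z=\cos u$ reduces it to

$$
\int_{\sqrt{m/2}}^1\frac{z\,dz}{z^2-m^2/4}=\frac12\ln\Big(1+\frac2m\Big),
$$

and therefore

$$
\Gamma_1=\frac{2\pi t\nu^2\theta_0^2}{m\ln(1+2/m)}. \tag{14}
$$

This gives the lower bound in (12).

The second ensemble gains a factor of two near half filling, because it uses all four roots. Put the spectrum of $\theta_x$ on the line $q_x=\pi$, symmetrically in $q_y$, with $\ln a_y$ uniformly distributed over

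$$
m\zeta\le a_y\le\sqrt m/\zeta.
$$

Define the spectrum of $\theta_y$ by exchanging $x$ and $y$. In such a pattern, opposite O neighbors of each Cu ion move in opposite directions, as they do when a rigid octahedron tilts.

For scattering by $\theta_x$, the conditions $M=m$ and $g=0$ read $c_y=m/a_y$ and $s_x=-b_ys_y$. Uniformly over the support, as $m\to0$,

$$
s_x^2\to1,\qquad |\sin k_y|\simeq|\sin k_y'|\simeq m/a_y.
$$

A given $\mathbf k$ has at most two possible final states, $(k_x+\pi,\pm k_y')$. Their values of $a_y$ have product $m$, so at most one lies in the support. Exactly one does when $2\zeta\sqrt m\le|\sin k_y|\le1/(2\zeta)$. The spectral weight per unit $q_y$ is asymptotically $\theta_0^2/(2a_y\zeta)$, so the rate of this process, whenever it occurs, is

$$
\pi\,\frac{\theta_0^2}{2a_y\zeta}\,\frac{4t^2\nu^2}{2t|\sin k_y'|}\simeq\frac{\pi t\nu^2\theta_0^2}{m\zeta}\simeq\frac{\Gamma_*}{4}.
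$$

The process takes $d$ to $-d-2m$. Scattering by $\theta_y$ similarly takes $d$ to $-d+2m$.

Where both processes occur, $Ld=[1+o(1)]\Gamma_*d$. Elsewhere $Ld=O(\Gamma_*)$. On the Fermi surface, $\sin^2k_x-\sin^2k_y=-md$ and the density of states is proportional to $dk_y/|\sin k_x|$. The exceptional region therefore has density of states $O(\ln\zeta)/t$, compared with $N_d\simeq2\zeta/(\pi^2t)$. It follows that

$$
\int(x-\Gamma_*)^2\,dP(x)=\frac{\|(L-\Gamma_*)d\|^2}{N_d}=o(\Gamma_*^2). \tag{15}
$$

A small weight at very low rates could still spoil the geometric mean in (8). To prevent this, transfer a fixed fraction $\kappa$ of the variance to the diagonal ensemble. Each rate $x$ becomes $(1-\kappa)x+\kappa\Gamma_1$, and $\Gamma_1/\Gamma_*\to1/2$. The rates are now bounded below, so (15) gives

$$
\int\ln(x/\Gamma_*)\,dP\ge\ln(1-\kappa/2)-o(1).
$$

Since $\kappa$ is arbitrary, (13) follows.

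Nothing is lost by requiring bounded spectra. At fixed $m$, remove a small neighborhood of $\mathbf q=0$ and convolve the lines with a narrow bump of square symmetry. The remaining lines cross the curves $\epsilon_{\mathbf k+\mathbf q}=0$ transversally. As the bump and then the neighborhood shrink, the rates stay bounded and $Lf$ converges almost everywhere for continuous $f$. Thus $L$ converges strongly.

Also add a small constant to both $C_j$. On $d_{x^2-y^2}$ functions this adds to $Lf$ a positive multiple of $(4-m^2)\langle1,1\rangle f+\langle d,f\rangle d$, an operator bounded below by some $x_0>0$. The logarithm is operator monotone, and $\ln(x+x_0)$ is continuous for $x\ge0$. The limiting $T_{\rm pb}$ is therefore at least that of the line spectrum, at an arbitrarily small cost in variance. This completes the derivation of (12) and (13).

For the parameters of Ref. [4] ($t=400$ meV, $\nu=0.2$, $\theta_0=0.1$, $\mu=-0.15t$), one has $N_d=0.541/t$, and (12) becomes

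$$
53\ {\rm K}\le T_{\max}\le132\ {\rm K}.
$$

The structure factors of Ref. [4], $C_j\propto\exp(-2\xi_s^2|\mathbf q-\mathbf Q|^2)$, are far from optimal at small $m$. Let $z=|\nabla\epsilon_{\mathbf k}|/2t$, which is the same at $\mathbf k$ and $\mathbf k+\mathbf Q$. Measure rates in units of $t\nu^2\theta_0^2$ and take $\xi_s\ge1$; shorter lengths obey the estimate for $\xi_s=1$. Final states within $z/2$ of $\mathbf k+\mathbf Q$ contribute $O(\xi_s/z)$ to $r_{\mathbf k}$. The others contribute $O(\zeta\xi_s^2e^{-\xi_s^2z^2/2})$. Hence $r_{\mathbf k}=O(\zeta\xi_s/z)$. The weight $\delta(\epsilon)d^2$ is distributed as $dz/z$ between $z\sim\sqrt m$ and $z\sim1$, so the mean of $\ln(1/z)$ is $\zeta/4+O(1)$.

There is a further suppression near the saddle points, where $z=O(\sqrt m)$. Since $\epsilon_{\mathbf k+\mathbf Q}=4tm$, the point $\mathbf k+\mathbf Q$ is then at a distance of order $\sqrt m$ from the Fermi surface. The rate acquires a factor exponentially small in $m\xi_s^2$, on a region that carries a fraction of order $1/\zeta$ of the weight. Using $L\le2r$ and operator monotonicity,

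$$
T_{\rm pb}\le{\rm const}\times t\nu^2\theta_0^2\;\zeta\,\xi_s\,m^{-1/4}\exp(-c_0m\xi_s^2/\zeta), \tag{16}
$$

with a constant $c_0>0$.

The maximum of (16) over $\xi_s$ is of order $t\nu^2\theta_0^2\,\zeta^{3/2}m^{-3/4}$, which is below (13) by a power of $m$. The factorized gap function conceals this. For $\xi_s=m^{-3/4}$, almost all the spectral weight has $|a_x-a_y|\gg m$ and $a_j\ll\sqrt m$. There (9) and (10) give $F_j\to1$, so $\Gamma/\Gamma_*\to1$, although $T_{\rm pb}$ vanishes faster than any power of $m$. Weakly scattered parts of the Fermi surface keep pairing, much as they short-circuit the resistivity in the argument of Hlubina and Rice [12].

So far the Born approximation has been assumed, and it cannot be trusted for an arbitrary pattern. Tilts can open Bragg gaps of order $t\nu\theta_0$, far larger than $\Gamma_*$ at small $\theta_0$. A direct norm estimate of the Green's function protects the transition only when $t\nu\theta_0\ll T_{c0}$. It will now be shown that the quadratic scale nevertheless holds for each pattern.

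Let the pattern be periodic, with an arbitrarily large period on which no constant will depend. Both couplings in (1) are now kept. Define

$$
\Theta^2=\frac12\sum_{j,\mathbf q}\frac{|\theta_j(\mathbf q)|^2}{b(\mathbf q)},\qquad w=4t|\rho|\,\big(\overline{\theta^4}\big)^{1/2},\qquad \tilde m=m\sqrt{1-m^2/4},
$$

where the bar is an average over bonds. The factor $1/b$ matters only for long-wavelength displacements. If the octahedra tilt through arbitrary angles $\alpha_j(\mathbf r)$ and each shared O ion takes the mean displacement, then $\theta_j(\mathbf r)=[\alpha_j(\mathbf r)-\alpha_j(\mathbf r+\hat j)]/2$ and $\Theta^2\le\overline{\alpha^2}$. Also put

$$
\Lambda_0=3+\operatorname{arsinh}\frac{8t}{\pi T_{c0}},\qquad n_d=\min_{T_{c0}/2\le T\le T_{c0}}\int_{\mathbf k}\frac{d_{\mathbf k}^2}{4T\cosh^2(\epsilon_{\mathbf k}/2T)},
$$

so that $n_d\to N_d$ as $T_{c0}\to0$. *For every pattern such that*

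$$
\mathcal E\equiv\frac{\Lambda_0^2}{\pi^2t\,n_d}\Big[\frac{144\,t\nu^2\Theta^2}{\tilde m}+w+\frac{4w^2}{T_{c0}}\Big]\le\frac{T_{c0}}4, \tag{17}
$$

*the mean-field transition temperature, with the scattering treated exactly, satisfies*

$$
T_c\ge T_{c0}-2\mathcal E. \tag{18}
$$

To prove this, write the one-particle Hamiltonian as $H_0+V$. Let $G=(H_0+V-i\omega)^{-1}$ with $\omega>0$, and let $D$ be multiplication by $d_{\mathbf k}$. By time-reversal symmetry the pair susceptibility is

$$
\chi(T)=T\sum_n\Pi(V)\big|_{\omega=|\omega_n|},\qquad \Pi(V)={\rm Tr}\,[DGDG^\dagger],
$$

with the trace taken per site and per spin. No frequency cutoff is needed on the lattice. The transition occurs at the highest $T$ for which $\lambda\chi(T)=1$.

The first step is a general trace inequality. Let $A=(H_0^2+\omega^2)^{-1/4}$ and $B=AVA$, and let $\Pi_1(V)=-2\,{\rm Re\,Tr}[DG_0^\dagger DG_0VG_0]$ be the term of $\Pi$ linear in $V$. *For Hermitian matrices $H_0$, $D$ and $V$, with no restriction on the size of $V$,*

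$$
|\Pi(V)-\Pi(0)-\Pi_1(V)|\le\frac{12\|D\|^2}{\omega^2}\,{\rm Tr}\,B^2. \tag{19}
$$

The proof splits $B$ into a part of small norm and a part of small rank. This device comes from bound-state counting, and Hilbert-Schmidt control of second-order remainders is familiar from related trace estimates [13].

Write $B=B_1+B_2$, where $B_1$ contains the eigenvalues of modulus at most $1/2$. Put $V_i=A^{-1}B_iA^{-1}$, and scale $D$ to unit norm. One has $G_0=AUA$ with $U$ unitary, and $\|A\|^2\le1/\omega$. The resolvent with $V_1$ alone is $G_1=AXA$, where $X=(U^\dagger+B_1)^{-1}$ has norm at most 2 and

$$
X-U=-XB_1U=-UB_1U+UB_1XB_1U.
$$

Consequently

$$
\begin{aligned}
\Pi(V_1)-\Pi(0)-\Pi_1(V_1)={}&2\,{\rm Re\,Tr}[DG_0^\dagger DAUB_1XB_1UA]\\
&+{\rm Tr}[D(G_1-G_0)D(G_1-G_0)^\dagger].
\end{aligned}
$$

By Hölder's inequality, each term on the right has modulus at most $4\,{\rm Tr}B_1^2/\omega^2$.

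The rank of $B_2$ is at most $4\,{\rm Tr}B_2^2$, and so is the rank of $G-G_1=-GV_2G_1$. Both $G$ and $G_1$ are at norm distance $1/(2\omega)$ from the scalar $i/(2\omega)$. Hence $\|G-G_1\|\le1/\omega$, and

$$
|\Pi(V)-\Pi(V_1)|\le\frac2\omega\,{\rm Tr}|G-G_1|\le\frac{8\,{\rm Tr}B_2^2}{\omega^2}.
$$

Finally, $|\Pi_1(V_2)|\le2\,{\rm Tr}|B_2|/\omega^2\le4\,{\rm Tr}B_2^2/\omega^2$. Adding these estimates proves (19). It applies to a periodic pattern after integration over the Bloch momentum.

The second step is to bound ${\rm Tr}B^2$, which requires the backscattering cancellation away from the Fermi surface. By (4), the vector $(b_xb_yM,\ \beta-gh/2)$ has length $(Y^2+g^2h^2/4)^{1/2}$. Comparing it with $(b_xb_ym,\ \beta)$ gives

$$
R\le|Y|+|gh|+b_xb_y|M-m|.
$$

Multiply by $|s_j|$, and use $|h|\le2b$ and, from (4), $|s_jY|\le b(|J|+|g|)$. Also $R\ge\tilde mb^2$, because $m^2y+(1-y)^2\ge\tilde m^2$ for every real $y$. With (3), the result for all $\mathbf k$ and $\mathbf k'$ is

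$$
\tilde m\,b\,|s_j|\le|J|+3|g|+|M-m|\le|J|+\frac{|\epsilon|+|\epsilon'|}{t}. \tag{20}
$$

Let $e=(\epsilon^2+\omega^2)^{-1/2}$, and define $e'$ in the same way. Put $\ell=\operatorname{arsinh}(4t/\omega)$ and $\Lambda=\ell+3$. For generic $\mathbf q$, the map $\mathbf p\mapsto(M,g)$ is almost everywhere at most four to one. This is because the points $(a_xc_x,b_xs_x)$ and $(a_yc_y,b_ys_y)$ lie on ellipses, and fixing their sum amounts to intersecting two ellipses. Changing variables by (3),

$$
\int_{\mathbf p}|J|\,ee'\le\frac{4(2\ell)^2}{4\pi^2\cdot8t^2}=\frac{\ell^2}{2\pi^2t^2}.
$$

Continuity extends this to all $\mathbf q$.

The density of states at energy $y$ from the band center is $K/(2\pi^2t)$, with complementary modulus $|y|/4t$. It is bounded by means of $K\le\pi/2+\ln(4t/|y|)$ [14]. Moving the peak of $e$ to the band center can only increase the resulting integral. An integration by parts then gives

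$$
I_0\equiv\int_{\mathbf k}e\le\frac1{\pi^2t}\Big[\frac{\pi\ell}2+\int_0^\ell x\coth x\,dx\Big]\le\frac{\Lambda^2}{2\pi^2t}.
$$

Since $s_j^2\le|s_j|$ and $|\epsilon|e\le1$, Eq. (20) yields

$$
\int_{\mathbf p}s_j^2\,ee'\le\frac1{\tilde mb}\Big[\frac{\ell^2}{2\pi^2t^2}+\frac{2I_0}t\Big]\le\frac{3\Lambda^2}{2\pi^2t^2\,\tilde m\,b}. \tag{21}
$$

The spin-independent matrix element is $2t\rho\sum_j(\theta_j^2)(\mathbf q)\,c_j$. By Parseval's identity and $\int_{\mathbf p}ee'\le I_0/\omega$, it contributes at most $w^2I_0/\omega$ to ${\rm Tr}B^2$. Its diagonal part has modulus at most $w$. The spin trace removes the cross terms between different spin components, and also the spin-orbit part of $\Pi_1$. Thus

$$
{\rm Tr}B^2\le\frac{12\nu^2\Theta^2\Lambda^2}{\pi^2\tilde m}+\frac{w^2I_0}\omega,\qquad |\Pi_1|\le\frac{8wI_0}{\omega^2}.
$$

Insert these in (19), and use $\|D\|=2$, $|\omega_n|\ge\pi T$ and $T\sum_n\omega_n^{-2}=1/(4T)$. For $T\ge T_{c0}/2$ this gives

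$$
|\chi(T)-\chi_0(T)|\le n_d\,\mathcal E/T. \tag{22}
$$

Between $T_{c0}/2$ and $T_{c0}$ the clean susceptibility satisfies $-T\,d\chi_0/dT\ge n_d$, and $\chi_0(T_{c0})=1/\lambda$. Therefore

$$
\chi(T)-\frac1\lambda\ge\frac{n_d}T\Big[T\ln\frac{T_{c0}}T-\mathcal E\Big]\ge\frac{n_d}T\big[(T_{c0}-T)\ln2-\mathcal E\big].
$$

The right side is nonnegative at $T=T_{c0}-2\mathcal E$. Since $\chi$ is continuous and vanishes at high temperature, (18) follows.

At fixed $m$, then, octahedral tilts of size at most $\alpha\ll1$ cannot halve a transition temperature exceeding a constant times $t\alpha^2\ln^2(1/\alpha)$, however they are arranged. The spin-orbit part of $\mathcal E$ is of order $\Lambda_0^2\Gamma_*$ when $\Theta\sim\theta_0$. The lowest-order shift of $T_c$ is $-\pi\Gamma/4$, and the rigid ensemble has $\Theta=\theta_0$ and $\Gamma\simeq\Gamma_*$. Near half filling, this part of the bound is thus optimal apart from a constant and the factor $\Lambda_0^2$. Whether that factor can be removed is left open. The constants in (17) are too large to be useful at $\theta_0=0.1$, where one must rely on the Born result (12).

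In summary, the absence of spin-orbit backscattering limits the pair breaking that tilt disorder can cause in a doped Cu-O layer. In the Born approximation the limit is bracketed by (12) at every filling, and is given asymptotically by (13) near half filling. Approaching it requires nearly equal relaxation wherever the gap has weight. Scale-free tilts of rigid octahedra achieve this, while a Gaussian peak with a single coherence length does not. Beyond the Born approximation, multiple scattering from octahedral tilts can raise the quadratic scale by at most a squared logarithm.
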